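\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{{\sc SelfishMigrate} Revisited: A Short Proof of Scalability on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit online \emph{non-clairvoyant} scheduling on unrelated machines, with total weighted flow-time as the objective. Im, Kulkarni, Munagala and Pruhs (FOCS 2014) proved that this problem has a $(1+\eps)$-speed $O(1/\eps^2)$-competitive algorithm that migrates each job only logarithmically often. We give a short, self-contained proof of their full theorem. It uses no linear program, dual solution, potential function or submodularity.

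The same proof gives their theorem for flow-time plus energy under arbitrary strictly convex power functions. A small change to the algorithm also makes the migration bound independent of the weights.

We keep their selfish migration, but each machine runs ordinary weighted round robin on the jobs that joined it last. Following J\"ager, Lindermayr and Zondervan, we charge each job a non-increasing price per unit of work. The analysis is then one comparison: work done on a job after the optimum has finished it costs no more per unit than any work the optimum did on it.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In a heterogeneous system, the speed of a job depends on the processor that runs it. Jobs also differ in importance, and their sizes are seldom known in advance. Non-clairvoyant scheduling of weighted jobs on unrelated machines models all three features. Im, Kulkarni, Munagala and Pruhs~\cite{IKMP14} gave the first scalable algorithm for this model, {\sc SelfishMigrate}, and analyzed it by dual fitting. Recently J\"ager, Lindermayr and Zondervan~\cite{JLZprices} recovered the same speed and competitive ratio from a general theory of prices for polytope scheduling.

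The first proof relies on a linear program and a specially smoothed processor-sharing rule. The second relies on submodularity, and its algorithm solves linear programs as it runs. This suggests a question:
\begin{quote}
Can scalability on unrelated machines be proved by comparing the two schedules directly, one job at a time?
\end{quote}
We show that it can. The whole proof is Lemmas~\ref{lem:price}--\ref{lem:compare} and a summation. None of our proofs depends on a cited result.

\subsection{Our Results}
An algorithm is $s$-speed $c$-competitive if, on machines that are $s$ times faster, its cost is at most $c$ times the optimal cost on the original machines. It is \emph{scalable} if speed $1+\eps$ gives a constant ratio for every fixed $\eps>0$~\cite{KP00}. We take $\eps\le 1$ throughout, since any larger speed is covered by $\eps=1$. We write $n$ for the number of jobs and $W$ for the largest weight divided by the smallest.

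\paragraph{Unrelated Machine Scheduling.} Our main contribution is a simpler proof of the main theorem of~\cite{IKMP14}.

\begin{theorem}
\label{thm:flow} [Section~\ref{sec:unrelated}.]
For every $\eps\in(0,1]$, total weighted flow-time on unrelated machines admits a deterministic non-clairvoyant algorithm that is $(1+\eps)$-speed $O(1/\eps^2)$-competitive and migrates each job $O((\log W+\log n)/\eps)$ times.
\end{theorem}

One further paragraph removes the dependence on $W$.

\begin{theorem}
\label{thm:migrations} [Section~\ref{sec:migrations}.]
Theorem~\ref{thm:flow} holds with $O((\log n)/\eps)$ migrations per job, for arbitrary weights.
\end{theorem}

\paragraph{Power Functions.} Suppose that machine $i$ can run at any speed $s$ by drawing power $f_i(s)$. Our proof also gives the second theorem of~\cite{IKMP14}.

\begin{theorem}
\label{thm:energy} [Section~\ref{sec:energy}.]
Let each $f_i:[0,\infty)\to[0,\infty)$ be strictly convex with $f_i(0)=0$. Then the guarantees of Theorem~\ref{thm:flow} also hold for total weighted flow-time plus energy.
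\end{theorem}

\subsection{Technical Contributions: Stacks, Prices and One Comparison}

\subsubsection{The Framework}
\paragraph{Machine Behavior.} Each machine keeps its jobs in a stack, in the order in which they joined it. The \emph{height} of a job is its own weight plus the weight below it. The machine serves only the jobs whose height is within a factor $1+\eps$ of its load.

\paragraph{Job Behavior.} The \emph{price} of a job is its height divided by the rate at which its machine can process it. A job moves to the top of another stack when this lowers its price by more than a factor $1+\eps$. Such a move raises no other job's price.

\medskip\noindent
For the analysis, we bill both the algorithm and the optimum for their work at these prices. Since the algorithm serves only high jobs, its extra speed makes its bill exceed its flow-time. Since no job wants to move, the bill of the optimum is at most about the sum of the two flow-times. Finally, the first bill exceeds the second by at most $O(1/\eps)$ times the optimal flow-time, because prices only fall and no job pays much faster than its weight.

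\subsubsection{Comparison with Previous Techniques}
The job behavior is due to~\cite{IKMP14}. Our stack is their virtual queue, and our price is the reciprocal of their virtual utility. The monotonicity of prices and the $1+\eps$ threshold for moving are theirs too, so Lemma~\ref{lem:price} is their observation. We replace the machine policy and the analysis. Their machines assign shares by differences of $(1+1/\eps)$-th powers of heights, so that the delays which jobs inflict on each other can be estimated. Their proof decomposes the flow-time into these delays, bounds them in two Delay Lemmas, and checks dual feasibility for a time-indexed relaxation. The energy result needs a second, convex relaxation and Fenchel conjugates. We need none of these steps. Our machine policy is a version of the older weighted Latest Arrival Processor Sharing (LAPS)~\cite{EP12,CLL10,BKN14}.

The closest analysis is that of~\cite{JLZprices}. They show that a schedule is competitive if prices never rise and its income, capped at each job's weight, exceeds its expenses by a fraction of the alive weight. They also use heights as prices to explain LAPS on a single machine. Our Lemma~\ref{lem:compare} is a cruder form of their criterion, and we do not claim the principle as new. It cuts each job at one time, where they average over all times at which the optimum runs the job.

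The saving over~\cite{JLZprices} lies in the prices and the allocation. To reach unrelated machines, they maintain prices under which no rate vector collects more than the alive weight, while every set of jobs can collect its own weight. This takes a repricing procedure based on tight sets, and the theorem that unrelated machines are support submodular~\cite{JLZpf}. The rates come from a linear program, and the resulting theorem, while much more general, does not bound migrations. We instead let the optimum's bill include the weight of its \emph{own} alive jobs. This term integrates to the optimal cost, so it is harmless; a similar term appears in the relaxation used in~\cite{IKMP14}. With this slack, prices and rates can both be read off the stacks.

\subsection{Other Related Work}
Extra speed is necessary for a constant ratio even on one machine~\cite{MPT94}. With known sizes, greedy dispatch is scalable on unrelated machines~\cite{CGKM09,AGK12}, also when energy is charged~\cite{DH14}. Without them, natural extensions of weighted round robin to heterogeneous machines fail~\cite{GIKMP12}, although Proportional Fairness is $(2+\eps)$-speed $O(1/\eps)$-competitive~\cite{JLZpf}. Multiplying a job's lag behind the optimum by a non-increasing coefficient is the idea behind the potential functions of~\cite{EP12,IKM18}, and Lemma~\ref{lem:compare} can be read as an integrated form of that argument.

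\section{Unrelated Machine Scheduling}
\label{sec:unrelated}
Job $j$ arrives at time $r_j$ and reveals its weight $w_j>0$ and its rates $\ell_{ij}\ge 0$ on the machines $i$, where $\ell_j:=\max_i\ell_{ij}>0$. Its size $p_j>0$ stays hidden until it completes at time $C_j$. The job is \emph{alive} during $[r_j,C_j)$.

At each time, a schedule assigns every alive job to one machine, and each machine gives its jobs shares that sum to at most $1$. With speed $s$, a share $x$ of machine $i$ processes job $j$ at rate $s\,\ell_{ij}x$. A job \emph{migrates} when it runs on a machine other than the one on which it last ran. If $L(t)$ is the total weight alive at time $t$, then the objective is
\[
F:=\sum_j w_j(C_j-r_j)=\int L(t)\,dt .
\]
We set $\eta=1+\eps$, give the algorithm speed $\eta^3$, and rescale $\eps$ at the end.

\subsection{The Algorithm}
Each machine keeps its jobs in a stack. Jobs enter at the top and may leave from any position. Let $L_i$ be the total weight on machine $i$, so that $L=\sum_i L_i$. The \emph{height} $h_j$ of job $j$ is $w_j$ plus the total weight below $j$ in its stack. We omit the time $t$ when it is clear.

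\subsubsection{Single Machine Policy}
A nonempty machine $i$ runs weighted round robin on the set $T_i$ of its jobs with $h_j>L_i/\eta$. That is, job $j\in T_i$ gets the share $x_j=w_j/w(T_i)$, where $w(T_i)$ is the total weight of $T_i$, and the other jobs get $x_j=0$. Those other jobs form a bottom segment of the stack, of weight at most $L_i/\eta$. Hence
\begin{equation}
\label{eq:top}
w(T_i)\ \ge\ L_i-L_i/\eta\ =\ \eps L_i/\eta .
\end{equation}

\subsubsection{Prices of Jobs and Selfish Migration}
The \emph{price} of a job $j$ on machine $i$ is $c_j=h_j/\ell_{ij}$. The \emph{offer} of any machine $i$ to job $j$ is $(L_i+w_j)/\ell_{ij}$, or $\infty$ if $\ell_{ij}=0$. Thus an offer from another machine is the price that $j$ would have on top of that stack. The offer of $j$'s own machine is at least $c_j$. There are two rules.
\begin{enumerate}
\item An arriving job joins the machine with the smallest offer. A completed job leaves its stack.
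\item After each arrival or completion, while some job $j$ has an offer smaller than $c_j/\eta$, move $j$ to the top of the machine that makes this offer.
\end{enumerate}
Simultaneous events are handled one at a time, and ties are broken by index. Job sizes are never used.

\begin{lemma}
\label{lem:price}
The price of a job never increases, and each job moves at most $\log_\eta(nW)$ times. In particular, rule~2 terminates. When it does, every alive job $j$ and every machine $i$ satisfy
\begin{equation}
\label{eq:stable}
c_j\,\ell_{ij}\ \le\ \eta\,(L_i+w_j).
\end{equation}
\end{lemma}
\begin{proof}
Another job can only enter $j$'s stack above $j$ or leave that stack, and neither increases $h_j$. A move of $j$ itself divides $c_j$ by more than $\eta$. The first price of $j$ is at most the offer of its fastest machine, hence at most $nWw_j/\ell_j$, and no price of $j$ is below $w_j/\ell_j$. This bounds the number of moves. Inequality~\eqref{eq:stable} is the stopping condition.
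\end{proof}

The shares change only at the $2n$ arrivals and completions, and some job makes progress whenever one is alive. So all jobs complete, and $F$ is finite.

\subsection{Analysis of the Algorithm}
Fix any unit-speed schedule that completes all jobs. We call it the \emph{adversary} and mark its quantities with a star. Let $q_j(t)$ and $q_j^*(t)$ be the rates at which the two schedules process job $j$. Let $c_j(t)$ be the price of $j$ after all updates at time $t$, and set $c_j(t)=0$ when $j$ is not alive in the algorithm. Then $c_j$ is non-increasing on $[r_j,\infty)$, and~\eqref{eq:stable} holds for all jobs at all times.

We think of $c_jq_j$ and $c_jq_j^*$ as the rates at which job $j$ pays in the two schedules.

\begin{lemma}[\textbf{Payment Lemma}]
\label{lem:pay}
At every time,
\[
\text{\rm(a)}\ \ c_jq_j\le \frac{\eta^4}{\eps}\,w_j\ \text{ for all } j,\qquad
\text{\rm(b)}\ \ \sum_j c_jq_j\ge \eta^2L,\qquad
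\text{\rm(c)}\ \ \sum_j c_jq_j^*\le \eta\,(L+L^*).
\]
\end{lemma}
\begin{proof}
Only the jobs in the sets $T_i$ have $q_j>0$. For $j\in T_i$ we have $c_jq_j=\eta^3h_jx_j$ and $L_i/\eta<h_j\le L_i$, so
\begin{equation}
\label{eq:sandwich}
\eta^2L_i\,x_j\ \le\ c_jq_j\ \le\ \eta^3L_i\,x_j .
\end{equation}
The upper bound and~\eqref{eq:top} give (a). The lower bound gives (b), since the shares on a nonempty machine sum to $1$.

For (c), let $x^*_{ij}$ be the share of machine $i$ that the adversary gives to job $j$. These shares sum to at most $1$ for each machine and for each job, and they vanish unless $j$ is alive for the adversary. By~\eqref{eq:stable},
\[
\sum_j c_jq_j^*=\sum_{i,j}c_j\ell_{ij}\,x^*_{ij}\ \le\ \eta\sum_{i,j}(L_i+w_j)\,x^*_{ij}\ \le\ \eta\,(L+L^*). \qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Comparison Lemma}]
\label{lem:compare}
For every job $j$,
\[
\int c_jq_j\,dt\ \le\ \frac{\eta^4}{\eps}\,w_j(C_j^*-r_j)+\int c_jq_j^*\,dt .
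\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pay}(a), the first term on the right covers what $j$ pays in the algorithm up to time $C_j^*$. The algorithm does at most $p_j$ work on $j$ after $C_j^*$, and the adversary does $p_j$ work on $j$ before $C_j^*$. Since $c_j$ is non-increasing,
\[
\int_{C_j^*}^{\infty}c_jq_j\,dt\ \le\ c_j(C_j^*)\,p_j\ \le\ \int_{r_j}^{C_j^*}c_jq_j^*\,dt. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Sum Lemma~\ref{lem:compare} over all jobs, and apply parts (b) and (c) of Lemma~\ref{lem:pay}:
\begin{equation}
\label{eq:final}
\eta^2F\ \le\ \frac{\eta^4}{\eps}\,F^*+\eta\,(F+F^*).
\end{equation}
Since $\eta^2-\eta=\eta\eps$, we get $F\le(\eta^3/\eps^2+1/\eps)F^*\le 9F^*/\eps^2$. Every migration requires a move, so by Lemma~\ref{lem:price} each job migrates at most $\log_\eta(nW)=O((\log W+\log n)/\eps)$ times. Finally, run the algorithm with $\eps/4$ in place of $\eps$. It then needs speed $(1+\eps/4)^3\le1+\eps$.
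\end{proof}

\subsection{Fewer Migrations}
\label{sec:migrations}
A move costs nothing physically until the job runs again. We can therefore save migrations by not running jobs of negligible weight.

\begin{proof}[Proof of Theorem~\ref{thm:migrations}]
Let $\kappa=\eps^2/(2\eta^3)$. Call an alive job \emph{light} if its weight is less than $\kappa$ times the average weight of the currently alive jobs. Maintain the stacks as before, but leave the shares of light jobs idle. Lemmas~\ref{lem:price}, \ref{lem:pay}(a), \ref{lem:pay}(c) and~\ref{lem:compare} are unaffected. The light jobs weigh at most $\kappa L$ in total, so by (a) the idle shares would have paid at rate at most $(\eta^4/\eps)\kappa L=\eta\eps L/2$. Thus (b) holds with $\eta^2-\eta\eps/2>0$ in place of $\eta^2$. In particular, some job still makes progress whenever one is alive, so $F$ is finite. Making the same replacement in~\eqref{eq:final} gives $F\le18F^*/\eps^2$.

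When job $j$ first runs it is not light, so $L\le nw_j/\kappa$. Then~\eqref{eq:stable}, applied to its fastest machine, gives $c_j\le\eta(n/\kappa+1)\,w_j/\ell_j$. As in Lemma~\ref{lem:price}, it makes at most $\log_\eta(\eta(n/\kappa+1))$ further moves. For $n\ge\max\{2,1/\eps\}$ this is $O((\log n)/\eps)$. For $2\le n<1/\eps$, a job migrates at most once per arrival or completion, hence fewer than $2/\eps$ times. For $n=1$ there is no migration. Rescale $\eps$ as before.
\end{proof}

\section{Weighted Flow-time and Energy for Arbitrary Power Functions}
\label{sec:energy}
Each $f_i$ in Theorem~\ref{thm:energy} is an increasing bijection of $[0,\infty)$; let $g_i$ be its inverse. When machine $i$ draws power $P_i$, all its processing rates are multiplied by $g_i(P_i)$. The objective is $F+E$, where $E=\sum_i\int P_i\,dt$. The algorithm runs $\eta^3$ times faster than the adversary at the same power.

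For $y>0$, let $\psi_i(y)=y/g_i(y)$. This function is non-decreasing, because $f_i(s)/s$ is non-decreasing by convexity. It follows that
\begin{equation}
\label{eq:power}
\psi_i(y)\,g_i(P)\ \le\ y+P\qquad\text{for all } y>0,\ P\ge0 .
\end{equation}
Indeed, the left side is at most $\psi_i(y)g_i(y)=y$ if $P\le y$, and at most $\psi_i(P)g_i(P)=P$ otherwise. This inequality appears in~\cite{IKMP14} as a statement about conjugate functions.

\subsection{The Algorithm}
As in~\cite{IKMP14}, machine $i$ draws power $L_i$, so that $E=F$. The price of a job $j$ on machine $i$ is now $c_j=\psi_i(h_j)/\ell_{ij}$, and the offer of machine $i$ is $\psi_i(L_i+w_j)/\ell_{ij}$. The shares and the two rules are unchanged.

\subsection{Analysis of the Algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:energy}]
We go through the three lemmas of Section~\ref{sec:unrelated}.

\smallskip\noindent\textbf{Prices.}
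Prices never increase, since $\psi_i$ is non-decreasing. For the same reason, no price of $j$ is below $b_j:=\min_i\psi_i(w_j)/\ell_{ij}$. Since $g_i$ is increasing, $\psi_i(y)\le(y/w_j)\,\psi_i(w_j)$ for $y\ge w_j$. So when $j$ arrives, the machine attaining $b_j$ offers at most $nWb_j$. Hence $j$ again moves at most $\log_\eta(nW)$ times. The stopping condition is now $c_j\ell_{ij}\le\eta\,\psi_i(L_i+w_j)$.

\smallskip\noindent\textbf{Payments.}
For $j\in T_i$ we have $c_jq_j=\eta^3\psi_i(h_j)\,g_i(L_i)\,x_j$. As $h_j\le L_i$, the product $\psi_i(h_j)g_i(L_i)$ lies between $h_j$ and $L_i$. So~\eqref{eq:sandwich} still holds, and with it parts (a) and (b) of Lemma~\ref{lem:pay}. In place of (c), the stopping condition and~\eqref{eq:power} give
\[
\sum_jc_jq_j^*=\sum_{i,j}c_j\ell_{ij}\,g_i(P_i^*)\,x^*_{ij}
\ \le\ \eta\sum_{i,j}(L_i+w_j+P_i^*)\,x^*_{ij}
\ \le\ \eta\Big(L+L^*+\sum_iP_i^*\Big).
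\]

\noindent\textbf{Comparison.}
Lemma~\ref{lem:compare} used only part (a) and the monotonicity of prices. Summing it over all jobs gives~\eqref{eq:final} with an extra term $\eta E^*$ on the right. Therefore $F+E=2F\le18(F^*+E^*)/\eps^2$. Rescale $\eps$ as before.
\end{proof}

\paragraph{Polynomial Power Functions.} As in~\cite{IKMP14}, for polynomial power functions the extra speed can be bought with energy.

\begin{corollary}
If $f_i(s)=s^\gamma$ for all $i$, where $\gamma>1$, then weighted flow-time plus energy admits an $O(\gamma^2)$-competitive non-clairvoyant algorithm without extra speed.
\end{corollary}
\begin{proof}
Take $\eps=1/\gamma$, and obtain the speed factor $\eta^3$ by drawing $\eta^{3\gamma}\le e^3$ times as much power. The cost is then at most $(1+e^3)F\le9(1+e^3)\gamma^2(F^*+E^*)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AGK12} S.~Anand, N.~Garg, and A.~Kumar. Resource augmentation for weighted flow-time explained by dual fitting. In \emph{SODA}, 2012.

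\bibitem{BKN14} N.~Bansal, R.~Krishnaswamy, and V.~Nagarajan. Better scalable algorithms for broadcast scheduling. \emph{ACM Transactions on Algorithms}, 11(1), 2014.

\bibitem{CGKM09} J.~S. Chadha, N.~Garg, A.~Kumar, and V.~N. Muralidhara. A competitive algorithm for minimizing weighted flow time on unrelated machines with speed augmentation. In \emph{STOC}, 2009.

\bibitem{CLL10} S.-H. Chan, T.-W. Lam, and L.-K. Lee. Non-clairvoyant speed scaling for weighted flow time. In \emph{ESA}, 2010.

\bibitem{DH14} N.~R. Devanur and Z.~Huang. Primal dual gives almost optimal energy efficient online algorithms. In \emph{SODA}, 2014.

\bibitem{EP12} J.~Edmonds and K.~Pruhs. Scalably scheduling processes with arbitrary speedup curves. \emph{ACM Transactions on Algorithms}, 8(3), 2012.

\bibitem{GIKMP12} A.~Gupta, S.~Im, R.~Krishnaswamy, B.~Moseley, and K.~Pruhs. Scheduling heterogeneous processors isn't as easy as you think. In \emph{SODA}, 2012.

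\bibitem{IKM18} S.~Im, J.~Kulkarni, and K.~Munagala. Competitive algorithms from competitive equilibria: Non-clairvoyant scheduling under polyhedral constraints. \emph{Journal of the ACM}, 65(1), 2018.

\bibitem{IKMP14} S.~Im, J.~Kulkarni, K.~Munagala, and K.~Pruhs. {\sc SelfishMigrate}: A scalable algorithm for non-clairvoyantly scheduling heterogeneous processors. In \emph{FOCS}, 2014. arXiv:1404.1943.

\bibitem{JLZprices} S.~J\"ager, A.~Lindermayr, and B.~Zondervan. Nonclairvoyant polytope scheduling via monotone prices. arXiv:2612.44681.

\bibitem{JLZpf} S.~J\"ager, A.~Lindermayr, and B.~Zondervan. Single-machine guarantees on unrelated machines and beyond: Proportional Fairness for nonclairvoyant polytope scheduling. arXiv:2610.32545.

\bibitem{KP00} B.~Kalyanasundaram and K.~Pruhs. Speed is as powerful as clairvoyance. \emph{Journal of the ACM}, 47(4), 2000.

\bibitem{MPT94} R.~Motwani, S.~Phillips, and E.~Torng. Nonclairvoyant scheduling. \emph{Theoretical Computer Science}, 130(1), 1994.
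\end{thebibliography}

\end{document}
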